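\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{prop}[thrm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{exmple}[thrm]{Example}
\newtheorem{rmk}[thrm]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Eff}{\overline{Eff}}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\vol}{vol}

\title{\textbf{First variations and Zariski decompositions for curves}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lehmann and Xiao that a big curve class has a unique Zariski decomposition. One first-variation lemma yields existence when applied once and uniqueness when iterated. We use the Khovanskii-Teissier inequality but assume nothing about its equality cases. The proof covers singular projective varieties in any characteristic and, with one change, compact K\"ahler manifolds.
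\end{abstract}

\maketitle

\section{Introduction}

In \cite{zariski62} Zariski split an effective divisor on a surface into a nef part and a negative part orthogonal to it. Lehmann and Xiao \cite{lx16} extended this construction to curve classes in every dimension, using a duality theory for log concave functions on cones together with Teissier's proportionality theorem. In this paper we prove their theorem directly. The guiding observation is that the derivative computation which produces the decomposition also proves that it is unique.

A variety will be integral, possibly singular, of dimension $n\geq 2$, and defined over an algebraically closed field. For the K\"ahler setting see Section \ref{kahler sec}.

\subsection{Zariski decomposition}
A curve class is called big if it is an interior point of the pseudo-effective cone $\Eff_1(X)$.

\begin{defn}[{\cite[Definition 1.1]{lx16}}]
A Zariski decomposition of a big curve class $\alpha$ on an $n$-dimensional projective variety is a pair $(B,\gamma)$, with $B$ a big and nef $\mathbb{R}$-Cartier divisor class and $\gamma$ a pseudo-effective curve class, such that
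\begin{equation*}
\alpha = B^{n-1}+\gamma \qquad\textrm{and}\qquad B\cdot\gamma=0.
\end{equation*}
Its positive part is $B^{n-1}$.
\end{defn}

\begin{thrm}[{\cite[Theorems 1.2 and 5.4]{lx16}}]\label{main thm}
Every big curve class on a projective variety has exactly one Zariski decomposition $(B,\gamma)$.
\end{thrm}

Note that the divisor class $B$ is unique, and not only the curve class $B^{n-1}$. This is the delicate point, because $B$ often lies on the boundary of the nef cone, where the Hessian of the volume can degenerate.

\begin{exmple}
Let $X$ be the blow-up of $\mathbb{P}^n$ at a point, with exceptional divisor $E$, and let $B$ be the pullback of the hyperplane class. For $0\leq t\leq 1$ the class $B-tE$ is nef of volume $1-t^n$. If $n\geq 3$, the volume is therefore constant to second order at $B$ in this direction.
\end{exmple}

\subsection{Convexity and uniqueness}
The class $B$ is found by minimizing $L\cdot\alpha/(L^n)^{1/n}$ over big and nef classes $L$. Two minimizers of equal volume are joined by a segment on which the volume is constant. Uniqueness thus comes down to the following statement.

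\begin{prop}\label{intro prop}
The volume cannot be constant on a non-trivial segment of big and nef divisor classes.
\end{prop}

This is a form of Teissier's proportionality theorem, which \cite{lx16} quotes. It was proved by \cite{bfj09} using positive products, the differentiability of the volume on the big cone and a Diskant inequality (see \cite{cut13} for arbitrary fields), and by \cite{fx14} using degenerate Monge-Amp\`ere equations. The most elementary earlier proof we know is due to Hu and Xiao \cite[Theorem B]{hx25}. They work with strictly Lorentzian classes, so that their input is the mixed Hodge index theorem including its hard Lefschetz part, and they use an induction which they trace to Fenchel and to \cite[Theorem 7.6.9]{schneider14}. A version for Hodge-Lefschetz modules is given in \cite[Theorem 7.4]{lz26}.

Here we need no separate theory for this step. Fix an ample class $H$. If the number $L^k\cdot H^{n-k}$ is constant along a segment, the lemma that proves existence shows that the curve class $L^{k-1}\cdot H^{n-k}$ is constant too. Intersecting with $H$ lowers $k$ by one. Running this on the blow-up of $X$ along a curve $C$, we find that $L\cdot C$ is constant. Apart from basic intersection theory, the only inputs are Kleiman's duality and the non-strict Khovanskii-Teissier inequality. We do not use log concave sequences of mixed intersection numbers, an equality case of the Hodge index theorem, or (in the projective case) a Lefschetz theorem.

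The argument draws on the following earlier ideas. The minimization problem comes from \cite{xiao15}. Its first variation, and the trick of applying it in both directions, appear in the proof of \cite[Theorem 4.3]{lx16}, where they give the existence and uniqueness of the curve class $B^{n-1}$. Descending one dimension at a time is the scheme of Fenchel and of \cite{hx25}; for convex bodies, Klain \cite{klain10} similarly passes from a segment of constant volume to its projections. Our contribution is to notice that the first variation already supplies the whole inductive step, and that a blow-up finishes the induction.

\subsection{Outline of paper}
Section \ref{prelim sec} lists the standard facts we use. Section \ref{variation sec} proves the first-variation lemma and Proposition \ref{intro prop}. Theorem \ref{main thm} is proved in Section \ref{zariski sec}. The rest of Section \ref{curves sec} recovers the results of \cite{lx16} on the strict log concavity and differentiability of the volume of curves.

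\section{Preliminaries}\label{prelim sec}

For a projective variety $X$ of dimension $n$ we write:
\begin{itemize}
\item $N^1(X)$, $N_1(X)$: the mutually dual spaces of numerical classes of $\mathbb{R}$-Cartier divisors and of real $1$-cycles;
\item $\Nef^1(X)$, $\Eff_1(X)$: the nef cone and the pseudo-effective cone of curves;
\item $\alpha\succeq\beta$: the relation $\alpha-\beta\in\Eff_1(X)$.
\end{itemize}
By Kleiman's theorems \cite[Section 1.4]{lazarsfeld04}, these two closed cones are dual, the interior of $\Nef^1(X)$ is the ample cone, and a product of $n$ nef classes is non-negative. In particular the nef classes span $N^1(X)$, so $\alpha\succeq\beta\succeq\alpha$ forces $\alpha=\beta$. A nef class $L$ is big exactly when $\vol(L)=L^n$ is positive \cite[Section 2.2]{lazarsfeld04}.

\subsection{Khovanskii-Teissier inequalities}
Fix an ample class $H$. For a nef class $L$ and $2\leq k\leq n$ set
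\begin{equation*}
v_k(L)=(L^k\cdot H^{n-k})^{1/k},\qquad\qquad v(L)=v_n(L)=(L^n)^{1/n}.
\end{equation*}
We use the following textbook consequence of the Hodge inequality on surfaces, valid in every characteristic \cite[Variant 1.6.2 and Remark 1.6.5]{lazarsfeld04}.
\begin{itemize}
\item For nef classes $A$ and $L$,
\begin{equation}\label{KT}
L\cdot A^{k-1}\cdot H^{n-k}\geq v_k(A)^{k-1}\,v_k(L).
\end{equation}
\end{itemize}
It implies that the homogeneous function $v$ is concave on big and nef classes, since for two such classes $A,B$ and $M=A+B$ we have
\begin{equation*}
v(M)^n=A\cdot M^{n-1}+B\cdot M^{n-1}\geq v(M)^{n-1}\bigl(v(A)+v(B)\bigr).
\end{equation*}

\subsection{Compact K\"ahler manifolds}\label{kahler sec}
On a compact K\"ahler manifold, replace $N^1(X)$ and $N_1(X)$ by $H^{1,1}(X,\mathbb{R})$ and $H^{n-1,n-1}(X,\mathbb{R})$, ample classes by K\"ahler classes, and $\Eff_1(X)$ by the cone of classes of closed positive currents. The facts above remain true:
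\begin{itemize}
\item the cone duality and the criterion for bigness follow from \cite{dp04};
\item inequality \eqref{KT} is in \cite[Remark 5.3]{dem93}; see also \cite[Section 2 and Appendix]{li17}.
\end{itemize}
All the proofs below then apply verbatim, except for one paragraph which is dealt with in Remark \ref{kahler rmk}.

\section{First variations}\label{variation sec}

\subsection{The derivative at a minimizer}
The next lemma drives both halves of Theorem \ref{main thm}.

\begin{lem}\label{variation lem}
Let $2\leq k\leq n$, let $B$ be a nef class with $v_k(B)>0$, and let $\alpha$ be a curve class. Suppose that
\begin{equation*}
L\cdot\alpha\geq v_k(B)^{k-1}\,v_k(L)
\end{equation*}
for every nef class $L$, with equality for $L=B$. Then $\alpha\succeq B^{k-1}\cdot H^{n-k}$.
\end{lem}

\begin{proof}
Take $L=B+tN$ with $N$ nef and $t\geq 0$. The two sides agree at $t=0$, and they are differentiable there because $v_k(B)>0$. Comparing derivatives gives $N\cdot\alpha\geq N\cdot B^{k-1}\cdot H^{n-k}$. As $N$ is arbitrary, we conclude by duality.
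\end{proof}

\subsection{Segments of constant volume}
We now iterate the lemma to prove Proposition \ref{intro prop}.

\begin{prop}\label{segment prop}
Let $X$ be a projective variety and let $F\subset\Nef^1(X)$ be a convex set on which $v$ is a positive constant. Then any two classes $A,B\in F$ are equal.
\end{prop}

\begin{proof}
Suppose that $v_k$ is a positive constant $c$ on $F$, as is the case for $k=n$. Let $A,B\in F$ and put $\alpha=A^{k-1}\cdot H^{n-k}$. By \eqref{KT} we have $L\cdot\alpha\geq c^{k-1}v_k(L)$ for every nef $L$. Equality holds for $L=B$: differentiating the constant function $(A+t(B-A))^k\cdot H^{n-k}$ at $t=0$ gives $B\cdot\alpha=A\cdot\alpha=c^k$. Thus Lemma \ref{variation lem} yields $A^{k-1}\cdot H^{n-k}\succeq B^{k-1}\cdot H^{n-k}$, and by symmetry
\begin{equation*}
A^{k-1}\cdot H^{n-k}=B^{k-1}\cdot H^{n-k}\qquad\textrm{for all }A,B\in F.
\end{equation*}
If $k\geq3$, intersecting with $H$ shows that $v_{k-1}$ is constant on $F$, and this constant is positive by \eqref{KT} with $L=H$. So we may descend to $k=2$, where the identity reads
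\begin{equation}\label{bottom}
(A-B)\cdot H^{n-2}=0\quad\textrm{in }N_1(X).
\end{equation}

Now let $C\subset X$ be any integral curve. Let $\pi:Y\to X$ be the blow-up along $C$, with exceptional Cartier divisor $E$, and let $H_Y$ be very ample on $Y$. Each fiber of $E\to C$ has dimension at least $n-2$, so it meets the curve cut out on $E$ by $n-2$ general members of $|H_Y|$. That curve therefore maps onto $C$, and $\pi_*(H_Y^{n-2}\cdot E)=e[C]$ with $e>0$. Since $\pi$ is birational, $\pi^*F$ satisfies our hypothesis on the projective variety $Y$. Applying \eqref{bottom} on $Y$, we get
\begin{equation*}
e\,(A-B)\cdot C=\pi^*(A-B)\cdot H_Y^{n-2}\cdot E=0.
\end{equation*}
Hence $A$ and $B$ have the same degree on every curve, that is, $A=B$.
\end{proof}

\begin{rmk}\label{kahler rmk}
On a compact K\"ahler manifold one omits the second paragraph: \eqref{bottom} gives $A=B$ by the classical hard Lefschetz theorem for the K\"ahler class $H$.
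\end{rmk}

\section{Positivity for curves}\label{curves sec}

For a pseudo-effective curve class $\alpha$ set
\begin{equation*}
m(\alpha)=\inf_{L\textrm{ big and nef}}\frac{L\cdot\alpha}{v(L)},\qquad\qquad \widehat{\vol}(\alpha)=m(\alpha)^{\frac{n}{n-1}}.
\end{equation*}
The second function is the volume introduced in \cite{xiao15}. We call a big and nef class attaining the infimum a minimizer for $\alpha$. Note that $L\cdot\alpha\geq m(\alpha)v(L)$ for every nef $L$, trivially so when $v(L)=0$.

\subsection{Zariski decompositions for curves}\label{zariski sec}

\begin{lem}\label{minimizer lem}
If $m(\alpha)>0$, any two minimizers $A,B$ for $\alpha$ are proportional.
\end{lem}

\begin{proof}
Rescale so that $v(A)=v(B)=1$. Every $L$ on the segment from $A$ to $B$ satisfies $L\cdot\alpha=m(\alpha)$, whence $v(L)\leq 1$, while $v(L)\geq 1$ by concavity. So $A=B$ by Proposition \ref{segment prop}.
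\end{proof}

The following statement contains Theorem \ref{main thm}.

\begin{thrm}\label{full thm}
A big curve class $\alpha$ on a projective variety has exactly one Zariski decomposition $(B_\alpha,\gamma)$. Moreover $\widehat{\vol}(\alpha)=B_\alpha^n$, and the minimizers for $\alpha$ are the positive multiples of $B_\alpha$.
\end{thrm}

\begin{proof}
We first prove existence. Since $\alpha$ is big, it is positive on every non-zero nef class, so the slice $\{L\in\Nef^1(X)\mid L\cdot\alpha=1\}$ is compact. The slice contains an ample class, so $v$ attains a positive maximum on it. Thus $m(\alpha)>0$ and a minimizer $B$ exists. Rescale it so that $v(B)^{n-1}=m(\alpha)$. Lemma \ref{variation lem} with $k=n$ shows that $\gamma=\alpha-B^{n-1}$ is pseudo-effective, and
\begin{equation*}
B\cdot\gamma=m(\alpha)v(B)-B^n=0.
\end{equation*}

Next let $(A,\gamma')$ be any Zariski decomposition of $\alpha$. For nef $L$, \eqref{KT} gives
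\begin{equation*}
L\cdot\alpha\geq L\cdot A^{n-1}\geq v(A)^{n-1}v(L),
\end{equation*}
with equality throughout for $L=A$. So $A$ is a minimizer and $v(A)^{n-1}=m(\alpha)=v(B)^{n-1}$. By Lemma \ref{minimizer lem} we have $A=B$, and hence $\gamma'=\gamma$. The last assertions follow from the normalization of $B$ and the same lemma.
\end{proof}

\subsection{Strict log concavity}
We next recover Teissier's proportionality theorem in its usual form, along with \cite[Theorems 1.5 and 1.6]{lx16}.

\begin{cor}
Let $A,B$ be big and nef divisor classes and let $\alpha,\beta$ be big curve classes.
\begin{enumerate}
\item We have $\widehat{\vol}(A^{n-1})=A^n$. If $B\cdot A^{n-1}=v(A)^{n-1}v(B)$, or if $A^{n-1}$ and $B^{n-1}$ are proportional, then $A$ and $B$ are proportional.
\item If $\alpha\succeq A^{n-1}$ and $A^n=\widehat{\vol}(\alpha)$, then $A=B_\alpha$.
\item We have $m(\alpha+\beta)\geq m(\alpha)+m(\beta)$, with equality exactly when $\alpha$ and $\beta$ have proportional positive parts.
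\end{enumerate}
\end{cor}

\begin{proof}
(1) By \eqref{KT}, $A$ is a minimizer for $A^{n-1}$ and $m(A^{n-1})=v(A)^{n-1}>0$. Under either hypothesis $B$ is also a minimizer for $A^{n-1}$, so Lemma \ref{minimizer lem} applies.

(2) Here $v(A)=v(B_\alpha)$, so
\begin{equation*}
B_\alpha^n=B_\alpha\cdot\alpha\geq B_\alpha\cdot A^{n-1}\geq v(A)^{n-1}v(B_\alpha)=B_\alpha^n.
\end{equation*}
By (1) the classes $A$ and $B_\alpha$ are proportional, and thus equal.

(3) The three infima are attained. Hence the inequality holds, with equality exactly when $\alpha$ and $\beta$ have a common minimizer. By Theorem \ref{full thm} this means that $B_\alpha$ and $B_\beta$ are proportional, and we conclude by (1).
\end{proof}

\subsection{Differentiability}
Finally, the usual argument for a minimum of linear functions gives \cite[Theorem 1.9]{lx16}.

\begin{cor}
On the big cone of curves $\widehat{\vol}$ is $\mathcal{C}^1$, and its differential at $\alpha$ is $\frac{n}{n-1}B_\alpha$.
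\end{cor}

\begin{proof}
Put $L_\alpha=B_\alpha/v(B_\alpha)$ and let $\alpha_i\to\alpha$. For large $i$ we have $2\alpha_i\succeq\alpha$, so $L_{\alpha_i}\cdot\alpha\leq 2L_{\alpha_i}\cdot\alpha_i\leq 2L_\alpha\cdot\alpha_i$, and the $L_{\alpha_i}$ are bounded. Any accumulation point $L$ is nef with $v(L)=1$ and $L\cdot\alpha\leq L_\alpha\cdot\alpha$, so $L=L_\alpha$. Thus $L_\alpha$ depends continuously on $\alpha$. For small $\eta\in N_1(X)$ we have
\begin{equation*}
L_{\alpha+\eta}\cdot\eta\leq m(\alpha+\eta)-m(\alpha)\leq L_\alpha\cdot\eta.
\end{equation*}
Hence $m$ is $\mathcal{C}^1$ with differential $L_\alpha$. Since $m(\alpha)^{1/(n-1)}L_\alpha=B_\alpha$, the chain rule finishes the proof.
\end{proof}

\end{document}
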